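# A short proof of the functional Rogers–Shephard projection–section inequality and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Artstein-Avidan, González Merino, Jiménez and Villa extended the Rogers–Shephard projection–section inequality to log-concave functions and determined the cases of equality. We give a short, self-contained proof of their full theorem. The inequality takes one line on level sets. For the equality case, a midpoint property of extremal convex bodies shows that a normalized extremal function satisfies $\int\sqrt f\le\int f$, and so is an indicator function. No symmetrization, Brunn–Minkowski inequality or shadow systems are used.

## 1. The theorem and earlier proofs

A *convex body* is a compact convex set with non-empty interior. Let $H\subset\mathbb R^n$ be a subspace of dimension $i$, where $1\le i\le n-1$, and let $\mathbb R^+=[0,\infty)$. The *projection* of $f:\mathbb R^n\to\mathbb R^+$ is
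$$P_Hf(x)=\sup_{y\in H^\perp}f(x+y),\qquad x\in H.$$
The following is the main theorem of [1], where it is Theorem 1.1.

**Theorem.** *Let $f:\mathbb R^n\to\mathbb R^+$ be log-concave and upper semicontinuous, with $0<\int f<\infty$. Then*
$$\int_HP_Hf\,\int_{H^\perp}f\ \le\ \binom ni\|f\|_\infty\int_{\mathbb R^n}f.\tag{1}$$
*Equality holds if and only if $f=\|f\|_\infty\chi_K$ for a convex body $K$ satisfying the following condition.*

**(C)** *For every $v\in H$, the set $K\cap(H^\perp+\mathbb R^+v)$ is the convex hull of $K\cap H^\perp$ and one point.*

Upper semicontinuity and $\int f>0$ are conventions implicit in the equality statement of [1]. Remark 1 removes them.

### Earlier proofs

The case $f=\chi_K$, including the condition (C), is due to Rogers and Shephard [7].

The proof in [1] takes that case as known. It symmetrizes the epigraph of $-\log f$, which requires Brunn's concavity principle. It estimates the volume of a convex hull using Shephard's theorem on shadow systems (Lemma 2.2), and applies this estimate to a sup-convolution (Lemmas 2.3 and 2.4). Equality is then traced back through each step, with a local perturbation argument for the sup-convolution (§§6.1.1–6.1.3).

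Alías, González Merino and Marín Gimeno [3] extend the version for sections to several subspaces. They rely on the lemmas of [1] and use the same kind of equality analysis. Alonso-Gutiérrez, Hernández Cifre, Roysdon, Yepes Nicolás and Zvavitch [2, Theorem 1.4] prove a weighted form of (1) for quasi-concave functions. Their statement assumes that the largest section parallel to $H^\perp$ of every level set passes through the origin, and it has no equality case. I know of no proof of the full theorem simpler than that of [1].

### What is new

The main new point is the proof of the equality case, which is the hardest part of [1]'s argument. It rests on a midpoint inequality for extremal bodies, part (c) of the Lemma below. This replaces the equality analyses of the convex hull estimate, the sup-convolution and the symmetrization.

For the inequality itself, we show that these three constructions can simply be omitted. The ingredients that remain are known. Colesanti [5] lifted the difference body inequality to functions through level sets, and the bound $ab\le\min(a,b)$ on $[0,1]^2$ is used in [1].

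We do not assume the geometric case. Parts (a) and (b) of the Lemma reprove it by the classical comparison with cones (compare [7] and [4]).

### Notation

Put $k=n-i$ and identify $H\times H^\perp$ with $\mathbb R^i\times\mathbb R^k$. For a compact set $K\subset\mathbb R^n$, write
$$K(x)=\{y\in\mathbb R^k:(x,y)\in K\},\qquad PK=\{x\in\mathbb R^i:K(x)\ne\emptyset\}.$$
Lebesgue measure in $\mathbb R^i$, $\mathbb R^k$ or $\mathbb R^n$ is denoted by $|\cdot|$. Set
$$\alpha(K)=|PK|^{1/i},\qquad \beta(K)=|K(0)|^{1/k}.$$

## 2. Convex bodies

**Lemma.** *Let $K\subset\mathbb R^n$ be a convex body.*

**(a)** $|PK|\,|K(0)|\le\binom ni|K|$.

**(b)** *Equality holds in* (a) *if and only if $K$ satisfies* (C). *We then call $K$ extremal.*

**(c)** *Let $K$ be extremal, and let $L,M$ be compact sets with $L\neq\emptyset$, $M(0)\ne\emptyset$ and $\frac12(L+M)\subset K$. Then*
$$\frac{\alpha(L)}{\alpha(K)}+\frac{\beta(M)}{\beta(K)}\le2.$$

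*Proof.* Write $A=PK$ and $B=K(0)$. If $|B|=0$, then (a) is strict. Condition (C) also fails: the convex hull in (C) has dimension at most $k$, while $K\cap(H^\perp+\mathbb R^+v)$ has dimension $k+1$ for some $v$.

So assume $|B|>0$. Then $0\in A$, possibly on the boundary. Define
$$\|x\|=\inf\{t\ge0:x\in tA\},\qquad \rho(x)=\big(|K(x)|/|B|\big)^{1/k},$$
so that $\{x:\|x\|\le t\}=tA$ for all $t\ge0$.

**(a)** If $\|a\|=1$ and $b\in K(a)$, convexity gives
$$K(ta)\supset tb+(1-t)B\qquad(0\le t\le1).\tag{2}$$
Hence $\rho(x)\ge1-\|x\|$ on $A$, and
$$\frac{|K|}{|B|}=\int_A\rho^k\ \ge\ \int_A(1-\|x\|)^k\,dx=|A|\int_0^1(1-t)^k\,i\,t^{i-1}\,dt=\binom ni^{-1}|A|.$$

**(b)** By this computation, equality holds in (a) exactly when
$$\rho(x)=1-\|x\|\tag{3}$$
for almost every $x\in A$.

In that case (3) holds for every $x\in A$. Otherwise there are $x\in A$ and $0<t<\|x\|$ with $\rho(x)>1-t$. For small $\varepsilon>0$, the subset $(1-\varepsilon)x+\varepsilon A$ of $A$ misses the closed set $tA$, and every fibre of $K$ over it contains a translate of $(1-\varepsilon)K(x)$. On this set of positive volume we get $\rho\ge(1-\varepsilon)\rho(x)>1-t>1-\|\cdot\|$, a contradiction.

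Assume (3). For $t<1$, the two sides of (2) are nested convex bodies of equal volume, so they coincide. Equality at $t=\frac12$ determines $b$, so $K(a)=\{b\}$. Thus $K\cap(H^\perp+\mathbb R^+a)$ is the convex hull of $K\cap H^\perp$ and $(a,b)$. This proves (C), which is trivial for rays that meet $A$ only at $0$.

Conversely, assume (C) and let $\|a\|=1$. The point that (C) provides for $v=a$ must lie over $a$, because $A\cap\mathbb R^+a=[0,a]$. So (2) is an equality, and (3) follows.

**(c)** For $x\in PL$, the fibre $K(x/2)$ contains a translate of $\frac12M(0)$. By (3),
$$\frac{\beta(M)}{\beta(K)}\le2\rho(x/2)=2-\|x\|.$$
Thus $PL\subset\big(2-\beta(M)/\beta(K)\big)A$, with a non-negative factor. Taking volumes proves (c). ∎

## 3. Proof of the Theorem

For $s>0$, the sets $K_s=\{f\ge s\}$ are closed, convex and of finite volume. For small $s$ they have positive volume. A convex set of finite positive volume is bounded, so all the $K_s$ are compact. Hence $f$ attains its supremum on $\mathbb R^n$ and on each translate of $H^\perp$.

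Normalize so that $\max f=1$. Then $K_1\neq\emptyset$, and log-concavity gives
$$\tfrac12\,(K_1+K_{s^2})\subset K_s.\tag{4}$$
In particular, $K_s$ has interior points whenever $K_{s^2}$ does. So $K_s$ is a convex body for every $s\in(0,1)$.

Put $g=P_Hf$ and $h=f(0,\cdot)$. These functions take values in $[0,1]$, and
$$\{g\ge s\}=PK_s,\qquad\{h\ge s\}=K_s(0)\qquad(0<s\le1).$$

**The inequality.** By Fubini's theorem and part (a) of the Lemma,
$$\int g\int h\ \le\ \iint\min\{g(x),h(y)\}\,dx\,dy=\int_0^1|PK_s|\,|K_s(0)|\,ds\ \le\ \binom ni\int_0^1|K_s|\,ds=\binom ni\int f.\tag{5}$$

**The equality case.** Part (b) settles the case $f=\chi_K$. It remains to show that equality in (5) forces $f$ to have this form.

We have $g(x)h(y)<\min\{g(x),h(y)\}$ on $\{0<g<1\}\times\{0<h<1\}$, so one of these two sets is null. Therefore $\alpha(K_s)$ or $\beta(K_s)$ is constant for $s\in(0,1]$.

Equality in the second inequality of (5) shows that, for almost every $s\in(0,1)$, both $K_s$ and $K_{s^2}$ are extremal. For such $s$, apply part (c) to the inclusion (4).

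- If $\alpha$ is constant, take $(L,M)=(K_1,K_{s^2})$. This gives $\beta(K_{s^2})\le\beta(K_s)$.
- If $\beta$ is constant, take $(L,M)=(K_{s^2},K_1)$. This gives $\alpha(K_{s^2})\le\alpha(K_s)$.

In both cases $M(0)\ne\emptyset$, since $\beta(M)\ge\beta(K_s)>0$. An extremal body has volume $\binom ni^{-1}\alpha^i\beta^k$, so in both cases $|K_{s^2}|\le|K_s|$. Integrating,
$$\int\sqrt f=\int_0^1|K_{s^2}|\,ds\ \le\ \int_0^1|K_s|\,ds=\int f.$$
Since $0\le f\le1$, it follows that $f\in\{0,1\}$ almost everywhere. Thus $|K_s|=|K_1|$ for every $s\in(0,1)$. A convex body has no proper closed subset of the same volume, so $K_s=K_1$ for all these $s$. Hence $K_1$ is a convex body and $f=\chi_{K_1}$. ∎

## 4. Remarks

**Remark 1 (the conventions).** Let $f$ be any log-concave function with $0<\int f<\infty$. The closure of a proper convex function is again proper and convex, and agrees with the function off the relative boundary of its domain [6, Theorem 7.4]. Applied to $-\log f$, this shows that the upper semicontinuous envelope $\bar f\ge f$ is log-concave and agrees with $f$ off the boundary of the convex set $\{f>0\}$.

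Passing from $f$ to $\bar f$ preserves the right side of (1) and does not decrease the left side. So (1) holds for $f$. Equality forces $\bar f=\|f\|_\infty\chi_K$ with $K$ satisfying (C). For such $\bar f$ we have $f=\bar f$ off $\partial K$, so $P_Hf=P_H\bar f$ almost everywhere. Equality then holds for $f$ exactly when $f=\bar f$ almost everywhere on $H^\perp$.

If $\int f=0$, then $\{f>0\}$ lies in an affine hyperplane. If this hyperplane contains $H^\perp$, then $\int_HP_Hf=0$. Otherwise $\int_{H^\perp}f=0$. So (1) reads $0=0$, with the convention $0\cdot\infty=0$.

**Remark 2 (beyond log-concavity).** Section 3 uses log-concavity only through the convexity of the level sets and the inclusion (4). It therefore also proves the Theorem, with the same equality cases, when $f^p$ is convex for some $p\in(-\infty,0)$.

Indeed, in that case $\frac12(K_1+K_r)\subset K_{\varphi(r)}$, where
$$\varphi(r)=\Big(\frac{1+r^p}{2}\Big)^{1/p}.$$
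This is an increasing diffeomorphism of $(0,1)$ with $\varphi(r)>r$. Extend it by $\varphi(0)=0$ and $\varphi(1)=1$, and replace $s^2$ by $\varphi^{-1}(s)$ and $\sqrt f$ by $\varphi\circ f$ throughout.

Convexity of the level sets alone does not give the equality statement. In $\mathbb R^2$, let $H$ be the $x$-axis and
$$f=\tfrac12\chi_{\{|x|+|y|\le1\}}+\tfrac12\chi_{\{|x|/2+|y|\le1\}}.$$
This function has convex level sets and is not a multiple of an indicator function, yet both sides of (1) equal $6$.

## References

Statement numbers for [1] and [2] refer to the arXiv versions.

[1] D. Alonso-Gutiérrez, S. Artstein-Avidan, B. González Merino, C. H. Jiménez and R. Villa, *Rogers–Shephard and local Loomis–Whitney type inequalities*, Math. Ann. 374 (2019), 1719–1771. arXiv:1706.01499.

[2] D. Alonso-Gutiérrez, M. A. Hernández Cifre, M. Roysdon, J. Yepes Nicolás and A. Zvavitch, *On Rogers–Shephard type inequalities for general measures*, Int. Math. Res. Not. (2021), doi:10.1093/imrn/rnz010. arXiv:1809.04051.

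[3] L. J. Alías, B. González Merino and B. Marín Gimeno, *On local Liakopoulos–Meyer type inequalities and their functional counterparts*, arXiv:2512.02761 (2025).

[4] G. D. Chakerian, *Inequalities for the difference body of a convex body*, Proc. Amer. Math. Soc. 18 (1967), 879–884.

[5] A. Colesanti, *Functional inequalities related to the Rogers–Shephard inequality*, Mathematika 53 (2006), 81–101.

[6] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[7] C. A. Rogers and G. C. Shephard, *Convex bodies associated with a given convex body*, J. London Math. Soc. 33 (1958), 270–281.
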